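\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of the Moment Formula for the Stochastic Heat Equation
with Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Nualart on the It\^{o}-Skorohod
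heat equation whose noise is white in space and fractional in time. The
theorem says that the Feynman-Kac approximations converge in $L^p$ to the
solution, and that its moments are exponential moments of weighted
intersection local times. One argument covers both $d=1$, $H\geq\frac12$ and
$d=2$, $H>\frac12$. It rests on the fact that regularizing the noise replaces
each chaos kernel of the solution by an average of its translates. Hence only
the unregularized kernels have to be estimated, and Young's convolution
inequality is enough for this.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}
\frac{\partial u}{\partial t}=\frac12\Delta u
+u\diamond\frac{\partial^2W^H}{\partial t\,\partial x}  \label{she}
\end{equation}
on $\R^d$, started from a bounded continuous function $u_0$. Here $\diamond$
is the Wick product, and the Gaussian noise $W^H$ is white in space and
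fractional in time, with Hurst parameter $H$. We assume throughout that
\[
d=1\ \text{ and }\ \tfrac12\leq H<1,\qquad\text{or}\qquad
d=2\ \text{ and }\ \tfrac12<H<1.
\]
The main theorem of Hu and Nualart \cite[Theorem 5.3]{HN} concerns the
Feynman-Kac approximations $u^{\varepsilon,\delta}$ obtained by smoothing the
noise in space and in time. It asserts that they have uniformly bounded
moments, that they converge in $L^p$ to the solution $u$, and that
\begin{equation}
E\big[u_{t,x}^k\big]=E^B\Bigg[\prod_{j=1}^ku_0(x+B^j_t)\,
\exp\Bigg(\sum_{i<j}\int_0^t\!\!\int_0^t\phi(s-r)\,
\delta_0(B^i_s-B^j_r)\,ds\,dr\Bigg)\Bigg].  \label{mom}
\end{equation}
The $B^j$ are independent $d$-dimensional Brownian motions, and
$\phi(s)=H(2H-1)|s|^{2H-2}$, to be read as the Dirac mass at $0$ when
$H=\frac12$. For $d=2$ the time $t$ must be small.

For space-time white noise, formulas of this kind go back to Bertini and
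Cancrini \cite{BC}. The proof in \cite{HN} has four parts. The moments of the
local times are written as integrals of Gaussian determinants and estimated,
using for $d=2$ a consequence of the Hardy-Littlewood inequality \cite{MMV}. A
Fourier computation relates these moments to the chaos kernels of $u$. The
covariance of the smoothed noise is then computed and bounded, separately for
$H=\frac12$ and $H>\frac12$. Finally, the $S$-transform and the classical
Feynman-Kac formula give an equation for $u^{\varepsilon,\delta}$, and the
limit is identified by Malliavin duality.

This scheme was carried over to other covariances by Balan and Tudor \cite{BT}
and by Hu, Huang, Nualart and Tindel \cite{HHNT}. Huang, L\^{e} and Nualart
\cite{HLN} remove a spatial regularization by means of the chaos expansion.
They take the formula for the regularized noise from \cite{HHNT}, and estimate
the local times by Fourier analysis. Both \cite{HHNT} and \cite{HLN} assume
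Dalang's condition, which fails here when $d=2$. That critical case is studied
further by Chen \cite{Ch2} and by Chen, Deya, Ouyang and Tindel \cite{CDOT}.
For noise that is white in time, Conus \cite{Co} gave a proof by It\^{o}'s
formula, and \cite[Section 4.2]{Ti} is a recent exposition of the proof by
regularization. Quastel, Ram\'{\i}rez and Vir\'{a}g \cite{QRV} treat
space-time white noise and time-independent planar white noise with a
different, finite-dimensional approximation.

Our purpose is to prove the whole theorem, together with the existence of the
solution and of the local times, from one identity and one estimate. Let
$g_n/n!$ be the $n$th chaos kernel of $u_{t,x}$, and let
$A^{\varepsilon,\delta}$ be the smoothed space-time occupation measure of a
Brownian path. The identity (Lemma \ref{average}) is
\[
E^B\big[u_0(x+B_t)\,(A^{\varepsilon,\delta})^{\otimes n}\big]
=\text{an average of translates of }g_n .
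\]
The covariance of the noise is nonnegative and translation invariant, so such
an average has norm at most that of $|g_n|$. It tends to $g_n$ because
translations are continuous. This has three consequences.

\begin{itemize}
\item[i)] For $u_0=1$, the squared norm of the left-hand side is the $n$th
moment of the approximate intersection local time. So these approximations
converge, and their moments are at most those of the limit. No Fourier
transform, determinant or bound on the smoothed covariance is needed.

\item[ii)] The left-hand side, divided by $n!$, is also the $n$th chaos kernel
of $u^{\varepsilon,\delta}_{t,x}$. So $u^{\varepsilon,\delta}\to u$ by
dominated convergence. The regularized equation, the $S$-transform and the
Malliavin derivative are not used.

\item[iii)] Only the norm of $g_n$ remains to be estimated. Young's inequality
does this in a few lines (Lemma \ref{estimate}), for all our $d$ and $H$ at
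once.
\end{itemize}
The convergence obtained is joint in $(\varepsilon,\delta)$, whereas
\cite{HN} takes an iterated limit.

Several ingredients are borrowed. The kernels $g_n$, the approximations,
formula (\ref{moma}), and the equality between norms of kernels and moments of
local times are in \cite{HN}. That equality is a weighted form of Le Gall's
moment formula (see \cite[Chapter 2]{Ch1}). Lemma \ref{estimate} follows the
pattern of \cite{HN,BT}, with Young's inequality in place of
Hardy-Littlewood's (for $q=2$ below this is done in \cite{HHNT}) and with a
standard exponential weight on the simplex. The closest precedent for i) is
the appendix of Gu and Xu \cite{GX}. There the moments of the unweighted
planar intersection local time, mollified in space, are bounded using that
convolution contracts $L^2$. The closest precedent for ii) is the step of
\cite{HLN} mentioned above. The contribution of this note is to treat the
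smoothing in time and in space as a single average, and to draw from it all
the uniform bounds and all the limits in the theorem.

Section 2 fixes the notation and records two properties of the covariance.
Section 3 contains the estimate and the identity, and constructs the local
times. The equation is solved in Section 4, and the theorem is proved in
Section 5. The separate results of \cite{HN} on $H<\frac12$ and on the
Stratonovich equation are not considered.

\section{Preliminaries}

The noise is a centered Gaussian family $W^H(t,D)$, indexed by $t\geq0$ and by
Borel sets $D\subset\R^d$ of finite measure, with covariance
\[
E\big[W^H(t,D)W^H(s,D')\big]=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big)\,|D\cap D'|.
\]
Let $\Hd$ be the Hilbert space generated by the indicators
$\one_{[0,t]\times D}$ with this inner product, and let $W^H(h)$, $h\in\Hd$,
be the associated Gaussian variables. We write $\langle\cdot,\cdot\rangle$ and
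$\|\cdot\|$ for the inner product and norm of every tensor power
$\Hd^{\otimes n}$. For step functions $f,g$ of
$(\bs,\by)\in\R_+^n\times\R^{nd}$,
\begin{equation}
\langle f,g\rangle=\int_{\R_+^n}\int_{\R_+^n}\prod_{i=1}^n\phi(s_i-r_i)
\int_{\R^{nd}}f(\bs,\by)g(\br,\by)\,d\by\,d\bs\,d\br .  \label{inner}
\end{equation}

Fix $q\in(\frac1H,2)$ if $H>\frac12$, and put $q=2$ if $H=\frac12$. Given
$t>0$, let
\[
X_n=L^q\big([0,t]^n;L^2(\R^{nd})\big),
\]
the functions being extended by zero outside $[0,t]^n$. With $c=c(H,q)$ we
have
\begin{equation}
|\langle f,g\rangle|\leq\big(c\,t^{2H-2/q}\big)^n\,\|f\|_{X_n}\|g\|_{X_n}.
\label{young}
\end{equation}
For $H=\frac12$ this is the Cauchy-Schwarz inequality. For $H>\frac12$, apply
Cauchy-Schwarz in $\by$, and then Young's inequality on $\R^n$,
\[
\iint\Phi(\bs-\br)F_1(\bs)F_2(\br)\,d\bs\,d\br
\leq\|\Phi\|_{L^m}\|F_1\|_{L^q}\|F_2\|_{L^q},\qquad\frac1m=2-\frac2q,
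\]
with $\Phi=(\phi\one_{[-t,t]})^{\otimes n}$. The choice of $q$ gives
$2-2H<\frac1m<1$, so $\|\phi\|_{L^m([-t,t])}=c\,t^{2H-2/q}$ with $c$ finite.
Step functions are dense in $X_n$. Hence each $f\in X_n$ defines an element of
$\Hd^{\otimes n}$, and (\ref{inner}) and (\ref{young}) hold on all of $X_n$.
In particular, the expectation of a bounded random element of $X_n$ may be
computed either pointwise or in $\Hd^{\otimes n}$.

For $\zeta=(\boldsymbol{\sigma},\bz)\in\R_+^n\times\R^{nd}$ define the
translation
\[
\tau_\zeta f(\bs,\by)=f(\bs+\boldsymbol{\sigma},\by+\bz),\qquad
(\bs,\by)\in\R_+^n\times\R^{nd}.
\]
It is a contraction of $X_n$.

\begin{lemma}\label{shift}
Let $f,F\in X_n$ with $|f|\leq F$. Then $\zeta\mapsto\tau_\zeta f$ is
continuous with values in $\Hd^{\otimes n}$, and $\|\tau_\zeta f\|\leq\|F\|$.
\end{lemma}

\begin{proof}
Translations act continuously on $L^q(\R^n;L^2(\R^{nd}))$, so the first claim
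follows from (\ref{young}). For the second, write $\|\tau_\zeta f\|^2$ using
(\ref{inner}), bound $|f|$ by $F$, and undo the translation by a change of
variables. The weight $\prod_i\phi(s_i-r_i)$ is nonnegative and unchanged, and
the new domain of integration is contained in the old one.
\end{proof}

We recall the basic facts on Wiener chaos (see \cite[Chapter 1]{Nu}). Every
square integrable functional of $W^H$ is an orthogonal sum
$\sum_{n\geq0}I_n(f_n)$ of multiple integrals. The symmetric kernels
$f_n\in\Hd^{\otimes n}$ are unique, and $E[I_n(f_n)^2]=n!\|f_n\|^2$. The
variables $\mathcal{E}(h)=\exp(W^H(h)-\frac12\|h\|^2)$ satisfy
\begin{equation}
\mathcal{E}(h)=\sum_{n=0}^\infty\frac{I_n(h^{\otimes n})}{n!},\qquad
E\prod_{j=1}^k\mathcal{E}(h_j)=\exp\sum_{i<j}\langle h_i,h_j\rangle .
\label{wick}
\end{equation}
The Skorohod integral is defined as in \cite{HN}.

\begin{definition}\label{skorohod}
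Let $v_{s,y}=\sum_{n\geq0}I_n(f_n(\cdot,s,y))$ be a square integrable random
field, and let $\widetilde f_n$ be the symmetrization of $f_n$ in its $n+1$
space-time variables. We call $v$ Skorohod integrable if
$f_n\in\Hd^{\otimes(n+1)}$ for all $n$ and
$\sum_{n\geq0}I_{n+1}(\widetilde f_n)$ converges in $L^2(\Omega)$. The sum is
then written $\iint v_{s,y}\,\delta W^H_{s,y}$.
\end{definition}

\section{Brownian kernels and weighted intersection local times}

Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, write $p_tu_0=p_t*u_0$, and set
$K=\|u_0\|_\infty$. The $d$-dimensional Brownian motions $B,B^1,B^2,\ldots$
start at $0$ and are independent of each other and of $W^H$. Expectation over
them is denoted by $E^B$.

Fix $t>0$ and $x\in\R^d$. Put $g_0=p_tu_0(x)$. For $n\geq1$, let
$g_n=g_n^{t,x}$ be the symmetric function of $(s_1,y_1),\ldots,(s_n,y_n)$
which vanishes for $\bs\notin[0,t]^n$ and is given for $0<s_1<\cdots<s_n<t$ by
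\begin{equation}
g_n(\bs,\by)=p_{t-s_n}(x-y_n)\cdots p_{s_2-s_1}(y_2-y_1)\,p_{s_1}u_0(y_1).
\label{kernel}
\end{equation}
We write $G_n$ instead of $g_n$ when $u_0=1$, so that $|g_n|\leq KG_n$ in
general. By the Markov property, for distinct $s_i\in(0,t)$ and bounded Borel
$F$,
\begin{equation}
\int_{\R^{nd}}g_n(\bs,\bz)F(\bz)\,d\bz
=E^B\big[u_0(x+B_t)\,F(x+B_{t-s_1},\ldots,x+B_{t-s_n})\big].  \label{markov}
\end{equation}

\begin{lemma}\label{estimate}
There is a constant $C$, depending only on $H$, $q$ and $d$, such that for all
$n\geq1$ we have $G_n\in X_n$ and
\[
\|G_n\|^2\leq\big(C\,t^{2H-d/2}\,n^{d/2}\big)^n .
\]
\end{lemma}

\begin{proof}
Set $\theta=qd/4$. Then $\theta<1$, because $q\leq2$, and $q<2$ when $d=2$.
For ordered times put $w_i=s_{i+1}-s_i$, where $s_{n+1}=t$. Integrating in
$y_1,\ldots,y_n$ in turn gives
\[
\|G_n(\bs,\cdot)\|_{L^2}^q=\prod_{i=1}^n(4\pi w_i)^{-\theta}
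\leq\prod_{i=1}^nw_i^{-\theta}\,e^{1-nw_i/t},
\]
where we used $\sum_iw_i\leq t$. There are $n!\leq n^n$ orderings of the
times, so
\[
\|G_n\|_{X_n}^q\leq\Big(n\,e\int_0^\infty w^{-\theta}e^{-nw/t}\,dw\Big)^n
=\big(e\,\Gamma(1-\theta)\,t^{1-\theta}n^{\theta}\big)^n .
\]
Raise this to the power $2/q$ and apply (\ref{young}).
\end{proof}

We now introduce the regularization. For $a=(\varepsilon,\delta)$ with
$\varepsilon>0$ and $\delta\geq0$, and for $r\geq0$, $y\in\R^d$, set
\begin{equation}
A^a(r,y)=\int_0^1\one_{\{r+\delta v\leq t\}}\,
p_\varepsilon(x+B_{t-r-\delta v}-y)\,dv .  \label{A}
\end{equation}
If $\delta>0$, the substitution $s=t-r-\delta v$ turns this into
\[
\frac1\delta\int_0^t\one_{[0,\delta]}(t-s-r)\,p_\varepsilon(x+B_s-y)\,ds,
\]
which is the function $A^{\varepsilon,\delta}_{r,y}$ of \cite{HN}. Since
$\|A^a(r,\cdot)\|_{L^2}\leq\|p_\varepsilon\|_{L^2}$, each $A^a$ is a bounded
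random element of $X_1$.

Let $V_1,\ldots,V_n$ be uniform on $[0,1]$ and $Z_1,\ldots,Z_n$ standard
Gaussian in $\R^d$, all independent. For $\ba=(a_1,\ldots,a_n)$ with
$a_i=(\varepsilon_i,\delta_i)\in[0,\infty)^2$, define the average
\[
g_n^{\ba}=E^{V,Z}\big[\tau_{\zeta}\,g_n\big],\qquad
\zeta=(\delta_1V_1,\ldots,\delta_nV_n;\,
\sqrt{\varepsilon_1}Z_1,\ldots,\sqrt{\varepsilon_n}Z_n).
\]
We write $G_n^{\ba}$ when $u_0=1$, and $g_n^a$ when all the $a_i$ are equal to
$a$. Thus $g_n^0=g_n$. We also set $g_0^a=g_0$.

\begin{lemma}\label{average}
The map $\ba\mapsto g_n^{\ba}$ is continuous from $[0,\infty)^{2n}$ to
$\Hd^{\otimes n}$, and $\|g_n^{\ba}\|\leq K\|G_n\|$. If all the
$\varepsilon_i$ are positive, then
\begin{equation}
E^B\big[u_0(x+B_t)\,A^{a_1}\otimes\cdots\otimes A^{a_n}\big]=g_n^{\ba}.
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{shift}, with $f=g_n$ and $F=KG_n$,
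and dominated convergence. Next fix $\bv\in[0,1]^n$ and put
$s_i=r_i+\delta_iv_i$. For almost every $\br\in\R_+^n$, formula (\ref{markov})
gives
\[
E^B\Big[u_0(x+B_t)\prod_{i=1}^n\one_{\{s_i\leq t\}}\,
p_{\varepsilon_i}(x+B_{t-s_i}-y_i)\Big]
=\int_{\R^{nd}}g_n(\bs,\by+\bz)\prod_{i=1}^np_{\varepsilon_i}(z_i)\,d\bz .
\]
Integration over $\bv$ yields (\ref{key}).
\end{proof}

Let $A^{a,j}$ be the function (\ref{A}) built from $B^j$, and set
\[
L^a_{ij}=\langle A^{a,i},A^{a,j}\rangle\geq0,\qquad L^a=L^a_{12}.
\]
For $\delta=0$, formula (\ref{inner}) and the semigroup property give
\begin{equation}
L^{(\varepsilon,0)}=\int_0^t\!\!\int_0^t\phi(s-r)\,
p_{2\varepsilon}(B^1_s-B^2_r)\,ds\,dr .  \label{Leps}
\end{equation}
The weighted intersection local time
$L_t=\int_0^t\int_0^t\phi(s-r)\delta_0(B^1_s-B^2_r)\,ds\,dr$ is by definition
the $L^2$ limit of (\ref{Leps}) as $\varepsilon\downarrow0$. For $H=\frac12$
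it is $\int_0^t\delta_0(B^1_s-B^2_s)\,ds$.

\begin{proposition}\label{local}
The limit $L_t$ exists, and $L^a\to L_t$ in $L^2$ as $a\to0$. For all
$\lambda>0$,
\begin{equation}
\sup_aE^Be^{\lambda L^a}\leq E^Be^{\lambda L_t}
=\sum_{n=0}^\infty\frac{\lambda^n}{n!}\|G_n\|^2 .  \label{exp}
\end{equation}
The sum is finite if $d=1$, and also if $d=2$ and $eC\lambda t^{2H-1}<1$.
\end{proposition}

\begin{proof}
By the independence of $B^1$ and $B^2$, and by (\ref{key}) with $u_0=1$,
\[
E^B\big[L^{a_1}\cdots L^{a_n}\big]
=E^B\Big\langle\bigotimes_{i=1}^nA^{a_i,1},\bigotimes_{i=1}^nA^{a_i,2}\Big\rangle
=\|G_n^{\ba}\|^2 .
\]
By Lemma \ref{average}, this is at most $\|G_n\|^2$ and tends to $\|G_n\|^2$
as $\ba\to0$. The case $n=2$ shows that $E^B(L^a-L^b)^2\to0$ as $a,b\to0$,
which proves the convergence. All moments of $L^a$ are bounded in $a$, so they
converge too, and
\[
E^B(L^a)^n\leq\|G_n\|^2=E^BL_t^n .
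\]
Summing over $n$ gives (\ref{exp}). By Lemma \ref{estimate} and
$n!\geq(n/e)^n$, the $n$th term of the series is at most
$(eC\lambda\,t^{2H-d/2}n^{d/2-1})^n$.
\end{proof}

By (\ref{Leps}), $L_t$ is nondecreasing in $t$ and does not depend on $x$. For
integers $k\geq2$ define
\[
t_0(k)=\sup\Big\{t>0:\ E^B\exp\Big(\tbinom k2L_t\Big)<\infty\Big\}.
\]
These times are nonincreasing in $k$, and Proposition \ref{local} shows that
\begin{equation}
t_0(k)=\infty\ \text{ if }d=1,\qquad
t_0(k)\geq\Big(eC\tbinom k2\Big)^{-1/(2H-1)}>0\ \text{ if }d=2.  \label{t0}
\end{equation}

\section{The equation in the It\^{o}-Skorohod sense}

Let $\mathcal{F}_t$ be the completed $\sigma$-field generated by the noise up
to time $t$.

\begin{definition}
A solution of (\ref{she}) on $[0,T)$ is a field of square integrable,
$\mathcal{F}_t$-measurable variables $u_{t,x}$ such that, for all $t<T$ and
$x\in\R^d$, the integrand below is Skorohod integrable and
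\begin{equation}
u_{t,x}=p_tu_0(x)+\iint\one_{\{s<t\}}\,p_{t-s}(x-y)\,u_{s,y}\,\delta W^H_{s,y}.
\label{mild}
\end{equation}
\end{definition}

\begin{proposition}\label{exist}
Equation (\ref{she}) has a unique solution on $[0,t_0(2))$, namely
\begin{equation}
u_{t,x}=\sum_{n=0}^\infty\frac{I_n(g_n^{t,x})}{n!}.  \label{chaos}
\end{equation}
\end{proposition}

\begin{proof}
Put $h_n(\cdot,s,y)=\one_{\{s<t\}}p_{t-s}(x-y)g_n^{s,y}(\cdot)$. By
(\ref{kernel}), $h_n$ equals $g_{n+1}^{t,x}$ where $s$ is the largest of the
$n+1$ times, and vanishes elsewhere. Hence
\begin{equation}
h_n\in X_{n+1},\qquad\widetilde h_n=\frac{g_{n+1}^{t,x}}{n+1}.  \label{rec}
\end{equation}
Let $f_n^{t,x}$ be the chaos kernels of a solution. By Definition
\ref{skorohod}, equation (\ref{mild}) says that $f_0^{t,x}=p_tu_0(x)$ and that
$f_{n+1}^{t,x}$ is the symmetrization of
$\one_{\{s<t\}}p_{t-s}(x-y)f_n^{s,y}$. By (\ref{rec}) and induction,
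$f_n^{t,x}=g_n^{t,x}/n!$. This proves uniqueness.

Conversely, for $t<t_0(2)$ the series (\ref{chaos}) converges in
$L^2(\Omega)$, since $\sum_n\|g_n\|^2/n!\leq K^2E^Be^{L_t}<\infty$. Its sum is
$\mathcal{F}_t$-measurable, because $g_n^{t,x}$ vanishes for
$\bs\notin[0,t]^n$. The integrand in (\ref{mild}) has kernels $h_n/n!$. By
(\ref{rec}) it is Skorohod integrable, with integral $u_{t,x}-p_tu_0(x)$.
\end{proof}

Some authors also require the integrand to lie in $L^2(\Omega;\Hd)$, and this
holds as well. Indeed, splitting $G_{n+1}$ according to which time is the
largest gives $n+1$ nonnegative functions of equal norm, whose inner products
are nonnegative. So $(n+1)\|h_n\|^2\leq K^2\|G_{n+1}\|^2$, and
$\sum_n\|h_n\|^2/n!\leq K^2E^Be^{L_t}$.

\section{Approximation and moments of the solution}

For $a=(\varepsilon,\delta)$ with $\varepsilon>0$ and $\delta\geq0$, the
Feynman-Kac approximation is defined, as in \cite{HN}, by
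\begin{equation}
u^a_{t,x}=u^{\varepsilon,\delta}_{t,x}
=E^B\big[u_0(x+B_t)\,\mathcal{E}(A^a)\big].  \label{ua}
\end{equation}
Since $\|A^a\|$ is bounded, this is the expectation of a bounded random element
of $L^k(\Omega)$ for every $k<\infty$. This justifies the interchanges with
$E^B$ made below. The next statement contains \cite[Theorem 5.3]{HN}.

\begin{theorem}\label{main}
Let $M\geq2$ be an integer, $0<t<t_0(M)$ and $x\in\R^d$, and let $u$ be the
solution of (\ref{she}).
\begin{enumerate}
\item We have
$\sup_{\varepsilon,\delta}E|u^{\varepsilon,\delta}_{t,x}|^M<\infty$.

\item For $1\leq p<M$, the following limits hold in $L^p(\Omega)$:
\[
\lim_{\varepsilon\downarrow0}\lim_{\delta\downarrow0}u^{\varepsilon,\delta}_{t,x}
=\lim_{(\varepsilon,\delta)\to0}u^{\varepsilon,\delta}_{t,x}=u_{t,x}.
\]

\item Formula (\ref{mom}) holds for $1\leq k\leq M-1$.
\end{enumerate}
If $d=1$ and $H\geq\frac12$, then $t_0(M)=\infty$, so the conclusions hold for
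all $t$ and for moments of all orders. If $d=2$ and $H>\frac12$, then
$t_0(M)>0$.
\end{theorem}

\begin{proof}
The last two sentences are (\ref{t0}). We drop the indices $t,x$ and set
$N=\binom M2$.

\emph{Part 1.} Write $(u^a)^k$ using $k$ independent Brownian motions. The
second identity in (\ref{wick}) gives
\begin{equation}
E\big[(u^a)^k\big]=E^B\Big[\prod_{j=1}^ku_0(x+B^j_t)\;e^{S_k^a}\Big],
\qquad S_k^a=\sum_{1\leq i<j\leq k}L^a_{ij}.  \label{moma}
\end{equation}
Each $L^a_{ij}$ has the law of $L^a$. Thus convexity of the exponential and
(\ref{exp}) give, for $k\geq2$,
\begin{equation}
E^B\exp\Big(NS_k^a\big/\tbinom k2\Big)\leq E^Be^{NL^a}\leq E^Be^{NL_t}<\infty .
\label{ui}
\end{equation}
Now $|u^a|\leq KE^B\mathcal{E}(A^a)$. Applying (\ref{moma}) with $u_0=1$ and
(\ref{ui}), both for $k=M$, we get $E|u^a|^M\leq K^ME^Be^{NL_t}$.

\emph{Part 2.} The first identity in (\ref{wick}), together with (\ref{key}),
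gives
\[
u^a=\sum_{n=0}^\infty\frac{I_n(g_n^a)}{n!}.
\]
By Proposition \ref{exist}, this also holds at $a=0$ if we put $u^0=u$. Hence,
for $a$ and $b$ in the set $Q=\{\varepsilon>0,\ \delta\geq0\}\cup\{0\}$,
\[
E|u^a-u^b|^2=\sum_{n=1}^\infty\frac{\|g_n^a-g_n^b\|^2}{n!}.
\]
By Lemma \ref{average}, the $n$th term tends to $0$ as $a\to b$ and is at most
$4K^2\|G_n\|^2/n!$. These bounds are summable by (\ref{exp}). So
$a\mapsto u^a$ is continuous from $Q$ to $L^2(\Omega)$. It is bounded in
$L^M(\Omega)$, by Part 1 and, at $a=0$, by Fatou's lemma. It is therefore
continuous in $L^p(\Omega)$ for $p<M$, which gives both limits.

\emph{Part 3.} For $k=1$ both sides of (\ref{mom}) equal $p_tu_0(x)$. For
$2\leq k<M$, let $a\to0$ in (\ref{moma}). The left-hand side tends to $E[u^k]$
by Part 2. By Proposition \ref{local}, the integrand on the right converges in
probability to the integrand in (\ref{mom}). It is uniformly integrable by
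(\ref{ui}), because $N/\binom k2>1$.
\end{proof}

We end with two comments on the case $d=2$, which are not needed for the
theorem. First, the times used in the proof of \cite[Theorem 5.3]{HN} come
from a sufficient condition for $E^B\exp(\binom k2L_t)<\infty$, so our
$t_0(k)$ are at least as large.

Second, a change of one line gives the best possible times. Finner's
inequality \cite{Fi} concerns nonnegative functions $Y_l$ of a family of
independent random elements. It states that
$E\prod_lY_l\leq\prod_l\|Y_l\|_{L^m}$ if each element enters at most $m$ of
the $Y_l$. With $m=k-1$ it allows us to replace (\ref{ui}) by
\[
E^B\exp\Big(\frac{M-1}{k-1}\,S_k^a\Big)\leq\big(E^Be^{(M-1)L_t}\big)^{k/2}.
\]
By scaling, $L_t$ has the law of $t^{2H-1}L_1$. So Theorem \ref{main} holds
for all $t<t_0(2)(M-1)^{-1/(2H-1)}$. For $u_0=1$, this is the time found in
\cite{CDOT} beyond which the $M$th moment of the solution is infinite.

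\end{document}
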